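\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sig}{\Sigma}
\newcommand{\tK}{\tilde K}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}

\title[The mean field problem with degenerate nodal set]{A sharp range of solvability for the singular mean field problem with degenerate nodal set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the mean field equation with conical singularities on a closed surface, for sign-changing potentials whose zero set may be any closed set. The usual requirement that zero be a regular value is replaced by an order of vanishing $s\in(0,\infty]$, for which regular zeros count as $s=\infty$. For every non-resonant parameter $\lambda<4\pi(2+s)$ we prove that solutions of bounded energy form a compact set. In the supercritical part of this range, a solution exists when the positivity set has enough topology, and infinitely many exist when it has infinitely many components or holes. The bound $4\pi(2+s)$ is optimal for every $s$.
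\end{abstract}

\maketitle

\section{Introduction}

Let $(\Sig,g)$ be a closed, connected, orientable surface of area one. Troyanov \cite{Tr}, extending the problem of Kazdan and Warner \cite{KW}, asked which functions $K$ are the Gaussian curvature of a metric $e^vg$ with conical singularities of given orders $\alpha_j>-1$ at given points $p_1,\dots,p_m$. Let $G$ be the Green function of $-\Delta_g$ with zero mean, and put
\[
h_m=4\pi\sum_{j=1}^m\alpha_jG(\cdot,p_j),\qquad \tK=Ke^{-h_m}.
\]
If $g$ has constant curvature and $\lambda=4\pi(\chi(\Sig)+\sum\alpha_j)$ is positive, the substitution $u=v+h_m$ turns this question into the equation
\begin{equation}\tag*{$(*)_\lambda$}
-\Delta_g u=\lambda\left(\frac{\tK e^u}{\int_\Sig \tK e^u}-1\right),\qquad \int_\Sig\tK e^u>0 .
\end{equation}
The same equation, with $\lambda$ a free parameter, describes self-dual vortices in gauge theory \cite{Ta}. Its solutions are the critical points of
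\[
I_\lambda(u)=\frac12\int_\Sig|\nabla u|^2+\lambda\int_\Sig u-\lambda\log\int_\Sig\tK e^u ,
\]
a functional which is unbounded below when $\lambda>8\pi$.

For $K>0$, solutions can blow up only when $\lambda$ approaches an explicit discrete set $\Lambda$ \cite{BrM,LS,Li,BT,BMo}. Outside $\Lambda$, solutions have been found by min-max methods \cite{DM,Dj,BDM,MR,BMa} and by degree theory \cite{ChLin}. In the absence of conical points, even the Palais--Smale condition is now known there \cite{MMM}.

When $K$ changes sign, the total absolute curvature $\int|\tK|e^u$ is no longer controlled by $\lambda$. Building on the moving plane estimates of Chen and Li \cite{CL97,CL03} and on \cite{DL}, De Marchis, L\'opez-Soriano and Ruiz \cite{DLR} proved compactness for $\lambda\notin\Lambda$ under the assumption
\begin{equation}\label{H1}
K\in C^{2,\alpha}(\Sig),\qquad \nabla K\ne0\ \text{ on }\{K=0\}.
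\end{equation}
They deduced that $(*)_\lambda$ is solvable for $\lambda\in(8k\pi,8(k+1)\pi)\setminus\Lambda$ if $\{K>0\}$ has more than $k$ components, or a component that is not simply connected. Wu \cite{Wu} allowed conical points on the nodal line, keeping \eqref{H1}. General sign-changing potentials have been studied at the critical value $\lambda=8\pi$ \cite{SZ}, and degenerate zeros are known to produce bubbling \cite{BGS}.

Our aim is to find out what survives without \eqref{H1}. The answer depends on the order $s$ at which $K$ vanishes at its degenerate zeros, and not on the shape of the nodal set.

Compactness of the full set of solutions does not survive. We show that it fails, for a fixed smooth potential, at every $\lambda>8\pi$ outside $\Lambda$. However, solutions with $I_\lambda$ bounded above remain compact as long as $\lambda\notin\Lambda$ and
\[
\lambda<4\pi(2+s).
\]
In this range the existence theorem of \cite{DLR} holds for every $k$, with the same topological hypothesis on the open set $\{K>0\}$. For each $\lambda\ge4\pi(2+s)$ there is a potential of order $s$ that satisfies this hypothesis and admits no solution. For an isolated zero of the form $|x|^{2\alpha}$, the threshold becomes the value $8\pi(1+\alpha)$ found by Malchiodi and Ruiz \cite{MR} and by Bartolucci and Malchiodi \cite{BMa}.

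The compactness proof uses no moving planes and no a priori bound on the total absolute curvature. Let $D=\int|\nabla u|^2$ be large. We cover $\{K\neq0\}$ by discs adapted to $K$, and show that bounded energy forces the total mass of the discs without concentration to be exponentially small in $D$. This gain absorbs every loss of size $e^{C\sqrt D}$, so we may shrink the discs by a power of $D$. A Pohozaev identity, whose terms are only $O(D)$, then shows that the discs along the nodal line carry no mass. What remains lies in finitely many discs on which $K$ is almost constant, and there the classical theory applies.

For existence we use the barycenter scheme of \cite{DM,BDM}, in the vanishing moments form of \cite{BMa}. It rests on a new scale-invariant version of the improved Moser--Trudinger inequality of Chen and Li \cite{CL91}.

Section~\ref{s2} contains the definitions and statements. Compactness is proved in Section~\ref{s3}, and the sublevels of $I_\lambda$ are studied in Section~\ref{s4}. The existence and multiplicity proofs are completed in Section~\ref{s5}. Section~\ref{s6} shows that the range is optimal.

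\section{Notations, main results and preliminaries}\label{s2}

We write $d$ for the distance, $B(x,r)$ for geodesic balls and $|S|$ for the area of $S$. We also set
\[
\bar u=\int_\Sig u,\qquad D(u)=\int_\Sig|\nabla u|^2,\qquad \Sig^+=\{K>0\},\qquad \lambda_s=4\pi(2+s).
\]
The functional $I_\lambda$ is considered on the open set $X=\{\int\tK e^u>0\}$ of the space of $H^1$ functions with zero mean. For a compact space $Y$, $Bar_k(Y)$ is the space of probability measures on $Y$ with at most $k$ atoms and no other mass, with the weak topology.

We always assume that $K(p_j)\ne0$, and we number the points so that $p_j\in\Sig^+$ exactly when $j\le\ell$. The resonant set is
\[
\Lambda=\Big\{8\pi r+8\pi\sum_{j=1}^\ell n_j(1+\alpha_j):\ r\in\N\cup\{0\},\ n_j\in\{0,1\}\Big\}\setminus\{0\}.
\]

\subsection{The order of a potential}

\begin{definition}\label{def}
Let $s>0$. A continuous function $K$ \emph{has order $s$}, with constant $\kappa\ge1$, if there exist
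\begin{itemize}
\item a $\kappa$-Lipschitz function $\rho:\Sig\to[0,\kappa]$ such that $K=0$ outside $U=\{\rho>0\}$,
\item a $\kappa$-Lipschitz vector field $V$ with $|V|\le\kappa\rho$,
\item a positive function $A$ on $U$,
\end{itemize}
such that $K$ and $A$ are locally Lipschitz in $U$ and, almost everywhere in $U$,
\begin{align}
\rho|\nabla A|&\le\kappa A, & A&\le\kappa\rho^s,\label{o1}\\
|K|+\rho|\nabla K|&\le\kappa A, & A&\le V\cdot\nabla K+\kappa|K|.\label{o2}
\end{align}
It has \emph{order $\infty$} if it has order $s$ for every $s$.
\end{definition}

Thus $\rho$ is a scale and $A$ is an amplitude. At scale $\rho$, the function $K/A$ has size one and vanishes only transversally, and the amplitude is $O(\rho^s)$. Order $s$ implies every smaller order.

\begin{example}\label{ex}
(a) If $K\in C^1$ and $\nabla K\ne0$ on $\{K=0\}$, then $K$ has order $\infty$. Take $\rho=A=1$ and a smooth field $V$ with $V\cdot\nabla K\ge2$ on $\{K=0\}$.

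(b) If $F$ is \emph{any} Lipschitz function, then $K=\operatorname{sign}(F)|F|^s$ has order $s$. Take $\rho=|F|$, $A=|K|$ and $V=0$.

(c) By (b), $K=\operatorname{sign}(F)e^{-1/|F|}$ has order $\infty$, and it is smooth if $F$ is. Hence any two disjoint open sets are the positivity and negativity sets of a smooth potential of order $\infty$.

(d) Every $K\in C^{1,1}$ has order $2$. Take $A=|K|+|\nabla K|^2$, $\rho=\sqrt A$ and $V=\nabla K$. This choice of scale is modelled on \cite{FP}.

(e) Let $K$ have order $s$, let $K(p)\neq0$ and $\alpha>0$, and put $w=e^{-4\pi\alpha G(\cdot,p)}$. Then $Kw$ has order $\min\{s,2\alpha\}$, with data $d_p\rho$, $Cd_pV$ and $Aw$, where $d_p=d(\cdot,p)$. This follows from $w\asymp d_p^{2\alpha}$, $d_p|\nabla w|\le Cw$ and $A\le C(d_pA+|K|)$.
\end{example}

\subsection{Main results}

\begin{theorem}\label{T1}
Let $K_n$ have order $s$ with a common constant $\kappa$, and let $K_n\to K$ uniformly. Let $\lambda_n\to\lambda\in(0,\lambda_s)\setminus\Lambda$, and let $u_n$ be a solution of $(*)_{\lambda_n}$ with potential $K_n$ and zero mean. If the energies of the $u_n$ are bounded above, then a subsequence converges in $H^1\cap C^0$ to a solution of $(*)_\lambda$.
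\end{theorem}

\begin{theorem}\label{T2}
Let $K$ have order $s$ and let $\alpha_1,\dots,\alpha_\ell>0$. Let $k\geq1$ and
\begin{equation}\label{range}
\lambda\in(8k\pi,8(k+1)\pi)\setminus\Lambda,\qquad \lambda<4\pi(2+s).
\end{equation}
If $\Sig^+$ has more than $k$ connected components, or has a component that is not simply connected, then $(*)_\lambda$ has a solution.
\end{theorem}

\begin{theorem}\label{T3}
Let $K$ have order $s$, let $\alpha_1,\dots,\alpha_\ell>0$, and assume \eqref{range}. If $\Sig^+$ or $\Sig\setminus\Sig^+$ has infinitely many connected components, then $(*)_\lambda$ has a sequence of solutions whose energies tend to $+\infty$.
\end{theorem}

No genericity is required in Theorem~\ref{T3}. Together with Example~\ref{ex}(c), it shows that the energy bound in Theorem~\ref{T1} cannot be dropped for any $\lambda>8\pi$ outside $\Lambda$, even for a fixed smooth potential.

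\begin{theorem}\label{T4}
Let $m=0$.
\begin{enumerate}
\item For every $s>0$ and $N\ge2$ there is a potential of order $s$ on the round sphere such that $\Sig^+$ has $N$ components and $(*)_{\lambda_s}$ has no solution.
\item Let $\lambda>16\pi$ with $\lambda\notin8\pi\N$, and let $K$ be a smooth function on $\Sig$ that vanishes near some point. Then there are $K_n\to K$ in $C^\infty$, $\lambda_n\to\lambda$, and corresponding solutions $u_n$ with bounded energies and $D(u_n)\to\infty$.
\end{enumerate}
\end{theorem}

Since order $s'\geq s$ implies order $s$, part (1) shows that Theorem~\ref{T2} fails for every $\lambda\ge\lambda_s$. Part (2) shows that the threshold $16\pi$, which Theorem~\ref{T1} gives for $C^{1,1}$ potentials, does not improve under $C^\infty$ convergence.

\begin{remark}
By Example~\ref{ex}(a), Theorem~\ref{T2} contains \cite[Theorem 2.2]{DLR} for orientable surfaces, with $C^1$ in place of $C^{2,\alpha}$. By Example~\ref{ex}(e), any $p_j\in\Sig^+$ with $\lambda<8\pi(1+\alpha_j)$ can be absorbed into $K$, and it then becomes a puncture of $\Sig^+$. This gives \cite[Theorem 2.3]{DLR}, now for all $k$.

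Taking $\lambda=4\pi(\chi(\Sig)+\sum\alpha_j)$ gives the geometric statements. In particular, if this number exceeds $8\pi$ and is not resonant, some smooth functions are the curvature of infinitely many conformal metrics with the given conical singularities.

We do not extend the generic Morse inequalities of \cite{DLR}. Nor do we decide existence above $16\pi$ for smooth potentials that only have order $2$.
\end{remark}

\subsection{Preliminaries}

We use the following known results.

\smallskip\noindent\textbf{(P1)} \cite{Mo,Fo} We have $\int_\Sig e^{u-\bar u}\le Ce^{D(u)/16\pi}$ for $u\in H^1(\Sig)$. For a bounded planar domain $B$ and $v\in H^1_0(B)$, we have $\int_Be^v\le C|B|e^{D(v)/16\pi}$.

\smallskip\noindent\textbf{(P2)} \cite{BrM} If $-\Delta v=\phi$ in $B$, $v=0$ on $\partial B$ and $\|\phi\|_{L^1}\le1$, then $\int_Be^{|v|}\le C(\operatorname{diam}B)^2$.

\smallskip\noindent\textbf{(P3)} \cite{BrM,LS} Let $-\Delta v_n=a_ne^{v_n}$ in a planar domain, where $a_n\ge0$ converges in $C^0$ and $\int e^{v_n}\le C$. Along a subsequence, one of two alternatives holds. Either $v_n$ is locally bounded, or $v_n\to-\infty$ locally uniformly outside a finite (possibly empty) set and $a_ne^{v_n}$ converges to a sum of Dirac masses on that set, with weights in $8\pi\N$.

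\smallskip\noindent\textbf{(P4)} \cite{Li,BT,BMo} Let $\alpha>-1$ and $-\Delta v_n=|x|^{2\alpha}a_ne^{v_n}$ in a disc centered at $0$. Assume that $C^{-1}\le a_n\le C$, $|\nabla a_n|\le C$, $\int|x|^{2\alpha}e^{v_n}\le C$, and that $v_n$ has bounded oscillation on the boundary. If $0$ is the only blow-up point, the mass concentrating there is $8\pi(1+\alpha)$.

\smallskip\noindent\textbf{(P5)} \cite{Ca} Let $Y=\{(z,z^2,\dots,z^k):|z|=1\}\subset\mathbb C^k$, and let $\cC$ be its convex hull. Then $0$ is an interior point of $\cC$, and the barycenter map $b:Bar_k(Y)\to\partial\cC$ is a homeomorphism.

\smallskip
We apply (P1)--(P4) on $\Sig$ in isothermal charts. In (P3) and (P4), the constant term of the equation is removed by adding a smooth function to the unknown.

\section{Compactness of solutions}\label{s3}

Let $K$ have order $s$. All constants in this section depend on $K$ only through $s$, $\kappa$ and a lower bound for $|K|$ near the $p_j$.

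Fix $\theta_0>0$ so small that, for every $x\in U$, the ball $B(x,100\,\theta_0\rho(x))$ has three properties: its radius is below the injectivity radius, it lies in one of finitely many fixed isothermal charts, and on it $\rho/\rho(x)$ and $A/A(x)$ lie in $[\frac12,2]$. For $\theta\le\theta_0$ put
\[
B_x=B(x,\theta\rho(x)),\qquad tB_x=B(x,t\theta\rho(x)),\qquad u_\theta(x)=\frac1{|B_x|}\int_{B_x}u .
\]
Let $\cP\subset U$ be a maximal set for which the balls $\frac1{10}B_x$ are disjoint. If $B_x$ meets $B_y$, their radii differ by a factor of at most $2$. Hence the balls $\frac12B_x$, $x\in\cP$, cover $U$, and the balls $B_x$ have overlap bounded independently of $\theta$.

The threshold $\lambda_s$ comes from the next lemma, a relative of the trace inequalities in \cite{Ci}.

\begin{lemma}\label{L1}
For every $u\in H^1(\Sig)$,
\[
\sum_{x\in\cP}\rho(x)^s|B_x|\,e^{u_\theta(x)-\bar u}\le C\theta^{-s}\exp\frac{D(u)}{2\lambda_s}.
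\]
\end{lemma}

\begin{proof}
Assume $\bar u=0$ and write $D=D(u)$. The Green potential of the uniform probability measure on $B_x$ has Dirichlet integral at most $T/2\pi$, where $T=\log(C/\theta\rho(x))$. Therefore $u_\theta(x)\le\sqrt{DT/2\pi}$. For $a\in(0,1)$ this gives $au_\theta(x)\le sT+a^2D/8\pi s$, that is,
\[
\rho(x)^se^{au_\theta(x)}\le C\theta^{-s}e^{a^2D/8\pi s}.
\]
By Jensen's inequality, bounded overlap and (P1),
\[
\sum_{x\in\cP}|B_x|e^{(1-a)u_\theta(x)}\le C\int_\Sig e^{(1-a)u}\le Ce^{(1-a)^2D/16\pi}.
\]
Multiply the two estimates and take $a=s/(2+s)$. Then
\[
\frac{a^2}{8\pi s}+\frac{(1-a)^2}{16\pi}=\frac1{8\pi(2+s)}=\frac1{2\lambda_s}.\qedhere
\]
\end{proof}

Given $u$ and $x$, let $v_x\in H_0^1(B_x)$ be such that $u-v_x$ is harmonic in $B_x$. Put $E_x=D(v_x)$, so that $E_x\le\int_{B_x}|\nabla u|^2$.

\begin{lemma}\label{L2}
For every $u\in H^1(\Sig)$ and $x\in U$,
\[
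\int_{\frac12B_x}e^u\le C|B_x|\exp\Big(u_\theta(x)+C\sqrt{D(u)}+\frac{E_x}{16\pi}\Big).
\]
If $-\Delta_gu\le\phi$ in $B_x$, with $\phi\ge0$ and $\int_{B_x}\phi\le1$, then the term $E_x/16\pi$ can be omitted.
\end{lemma}

\begin{proof}
By the Poincar\'e inequalities on $B_x$, the mean of $|u-v_x-u_\theta(x)|$ over $B_x$ is at most $C\sqrt{D(u)}$. Since $u-v_x$ is harmonic, $u-v_x\le u_\theta(x)+C\sqrt{D(u)}$ on $\frac12B_x$. It remains to estimate $\int_{B_x}e^{v_x}$. Use (P1) in the first case, and the maximum principle with (P2) in the second.
\end{proof}

For the rest of this section we drop the zero mean condition and normalize solutions by $\int\tK e^u=\lambda$. Then
\begin{equation}\label{norm}
-\Delta_gu=\tK e^u-\lambda,\qquad I_\lambda(u)=\tfrac12D(u)+\lambda\bar u-\lambda\log\lambda .
\end{equation}
Such a solution is continuous, and it lies in $W^{2,p}_{loc}$ away from the $p_j$ for every $p<\infty$. Put $Z=\int|\tK|e^u$.

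\begin{lemma}\label{L3}
If $u$ solves \eqref{norm} and $\lambda$ is bounded, then
\[
\int_UAe^{-h_m}e^u\le C\,(1+D(u)+Z).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth cut-off function that vanishes near the $p_j$ and equals $1$ outside small balls on which $|K|\geq c$. Put $W=\chi V$. On those balls $A\le C|K|$, so \eqref{o2} gives
\[
Ae^{-h_m}\le W\cdot\nabla\tK+C|\tK|\quad\text{a.e. in }U.
\]
The field $\tK W$ is continuous, vanishes outside $U$ and has bounded derivatives in $U$. Hence it is Lipschitz on $\Sig$. Multiplying \eqref{norm} by $W\cdot\nabla u$ and integrating by parts, we get
\begin{multline*}
\int_U(W\cdot\nabla\tK)e^u=-\int_\Sig(\operatorname{div}W)\tK e^u-\lambda\int_\Sig W\cdot\nabla u\\
-\int_\Sig\Big(\langle\nabla_{\nabla u}W,\nabla u\rangle-\tfrac12(\operatorname{div}W)|\nabla u|^2\Big).
\end{multline*}
The right-hand side is at most $C(Z+\sqrt{D(u)}+D(u))$.
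\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Normalize $u_n$ as in \eqref{norm}, and write $D=D(u_n)$. We omit the index $n$ where no confusion can arise. The energy bound reads
\begin{equation}\label{mean}
\bar u_n\le-\frac{D}{2\lambda_n}+C .
\end{equation}

Suppose first that $D$ is bounded. Then $\bar u_n$ is bounded above by \eqref{mean}, and bounded below by the normalization and (P1). So $\tK_ne^{u_n}$ is bounded in $L^p$ for some $p>1$, and elliptic estimates give the conclusion.

We now assume $D\to\infty$ and show that $\lambda\in\Lambda$, which is a contradiction. Set
\[
\tau=D^{-2},\qquad\theta=D^{-3}.
\]
Since $\lambda<\lambda_s$, Lemma~\ref{L1} together with \eqref{o1} and \eqref{mean} yields $\eta>0$ such that, for large $n$,
\begin{equation}\label{small}
\sum_{x\in\cP}A(x)|B_x|e^{u_\theta(x)}\le e^{-\eta D}.
\end{equation}

Fix $\eps>0$ so small that the balls $B(p_j,4\eps)$ are disjoint and $|K_n|\ge c>0$ on them. Let $\mathcal N=\bigcup_jB(p_j,2\eps)$. We consider the points $x\in\cP$ whose ball $B_x$ is not contained in $\mathcal N$. On these balls $e^{-h_m}$ is bounded between positive constants. We divide the points into three types:
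\begin{enumerate}
\item[(I)] $|K_n(x)|\le\tau A(x)$;
\item[(II)] $|K_n(x)|>\tau A(x)$ and $\int_{B_x}\tK_n^+e^{u_n}\le1$;
\item[(III)] $|K_n(x)|>\tau A(x)$ and $\int_{B_x}\tK_n^+e^{u_n}>1$.
\end{enumerate}
By \eqref{o2}, for every fixed $R\geq1$ and large $n$,
\begin{equation}\label{osc}
|K_n-K_n(x)|\le CR\,\theta A(x)\quad\text{on }RB_x .
\end{equation}

\smallskip\noindent\emph{Step 1: the negative mass tends to zero.}
On balls of type (I) we have $|K_n|\le C\tau A$, by \eqref{osc}. By Lemma~\ref{L3}, the integral of $|\tK_n|e^{u_n}$ over their union is at most
\[
C\tau(1+D+Z)=o(1)(1+Z).
\]
By the second part of Lemma~\ref{L2} and \eqref{small}, the integral of $|\tK_n|e^{u_n}$ over the union of the half balls of type (II) is at most $Ce^{C\sqrt D-\eta D}=o(1)$. On balls of type (III), $K_n$ is positive by \eqref{osc}.

Finally, if $j>\ell$, then $u_n$ is subharmonic on $B(p_j,4\eps)$. Hence $u_n\le\bar u_n+C\sqrt D$ on $B(p_j,2\eps)$, and the mass of that ball tends to zero by \eqref{mean}.

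Altogether $\int\tK_n^-e^{u_n}=o(1)(1+Z)$, where $\tK_n^-=\max\{-\tK_n,0\}$. Since $Z=\lambda_n+2\int\tK_n^-e^{u_n}$, we obtain $Z\to\lambda$. In particular, the following holds for each fixed small $\eps$:
\begin{equation}\label{rest}
\text{outside $\mathcal N$ and the balls of type (III),}\quad \int|\tK_n|e^{u_n}\to0 .
\end{equation}

\smallskip\noindent\emph{Step 2: the conical points.}
Because $Z$ is bounded, Green's formula bounds $u_n-\bar u_n$ in $L^1$, while $\bar u_n\to-\infty$. Let $j\le\ell$, and apply (P3) in a punctured neighborhood of $p_j$. The first alternative is impossible, and there are only finitely many blow-up points. Passing to a subsequence and decreasing $\eps$, we may assume that $u_n\to-\infty$ locally uniformly in $B(p_j,4\eps)\setminus\{p_j\}$.

Green's formula then bounds the oscillation of $u_n$ on $\partial B(p_j,2\eps)$. If $u_n$ blows up at $p_j$, the mass of $B(p_j,2\eps)$ tends to $8\pi(1+\alpha_j)$ by (P4). Otherwise $u_n-\bar u_n$ is bounded near $p_j$, and this mass tends to $0$. Note also that, for large $n$, no ball of type (III) meets $\bigcup_{j\le m}B(p_j,3\eps)$.

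\smallskip\noindent\emph{Step 3: the balls of type (III).}
Their number is bounded by $CZ$. Along a subsequence it is constant, and we call the centers $x_n^i$ and the radii $r_n^i$. We may also assume that each quotient $d(x_n^i,x_n^{i'})/r_n^i$ either stays bounded or tends to infinity. In the first case $r_n^{i'}/r_n^i\to1$, so boundedness of the quotient is an equivalence relation on the indices.

Choose a representative $(x_n,r_n)$ of a class. In an isothermal chart with $g=e^\psi|dy|^2$, define
\[
v_n(y)=u_n(x_n+r_ny)+\log\big(r_n^2\,\tK_n(x_n)\,e^{\psi(x_n)}\big).
\]
By \eqref{osc} and $\theta/\tau\to0$, on every fixed disc we have
\[
-\Delta v_n=a_ne^{v_n}-o(1),\qquad a_n\to1\text{ uniformly},\qquad\int e^{v_n}\le C.
\]
By \eqref{small}, the mean of $v_n$ over the rescaled ball $B_{x_n}$ tends to $-\infty$. Hence the second alternative of (P3) holds in $\R^2$, with a finite blow-up set.

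Take $R$ so large that the disc $\{|y|<R\}$ contains this set and all the rescaled balls of the class. The mass of this disc tends to an element of $8\pi\N\cup\{0\}$. For large $n$, the discs obtained from different classes are disjoint from one another and from $\mathcal N$.

Adding the contributions of Steps 2 and 3 and using \eqref{rest}, we find $\lambda\in\Lambda$.
\end{proof}

\section{Topological description of the energy sublevels}\label{s4}

In this section $K$ is a fixed potential of order $s$, and $\alpha_1,\dots,\alpha_\ell>0$. In particular $\tK^+\le C\rho^s$. We fix $k\ge1$ and put
\[
\lambda_*=\min\{8(k+1)\pi,\lambda_s\}.
\]

\subsection{An improved Moser--Trudinger inequality}

Outside $k$ balls of the size of the local scale, the Moser--Trudinger constant improves from $8\pi$ to $\lambda_*$.

\begin{proposition}\label{PMT}
Let $\theta\le\theta_0$. For each $u\in H^1(\Sig)$ there are at most $k$ points $x_i\in U$ such that
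\[
\int_{U\setminus\bigcup_i5B_{x_i}}\rho^se^{u-\bar u}\le C\theta^{-s}\exp\Big(\frac{D(u)}{2\lambda_*}+C\sqrt{D(u)}\Big).
\]
\end{proposition}

\begin{proof}
Write $D=D(u)$. By bounded overlap, $\sum_{x\in\cP}E_x<\infty$. So we can choose $x_1,x_2,\dots\in\cP$ successively, with $x_i$ maximizing $E_x$ among the points whose ball is disjoint from those already chosen. A ball $B_x$ that meets $B_{x_i}$ lies in $5B_{x_i}$. If the process stops before $k+1$ points have been chosen, the domain of integration is therefore empty.

Otherwise put
\[
E=\sum_{i=1}^{k+1}E_{x_i},\qquad w=u-\sum_{i=1}^{k+1}v_{x_i}.
\]
By orthogonality, $D(w)=D-E$. By the Poincar\'e inequality and the comparability of intersecting balls,
\[
|w_\theta(x)-u_\theta(x)|+|\bar w-\bar u|\le C\sqrt D\qquad\text{for all }x\in\cP.
\]
The set $U\setminus\bigcup_{i\le k}5B_{x_i}$ is covered by balls $\frac12B_x$ for which $E_x\le E_{x_{k+1}}\le E/(k+1)$. Apply Lemma~\ref{L2} to $u$ on these balls, and then Lemma~\ref{L1} to $w$. The integral is at most
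\[
C\theta^{-s}\exp\Big(\frac{E}{16(k+1)\pi}+\frac{D-E}{2\lambda_s}+C\sqrt D\Big),
\]
which proves the claim.
\end{proof}

\subsection{Linking pairs}

Let $(Y,\cC)$ be one of the following:
\begin{itemize}
\item the vertex set of a regular simplex $\cC\subset\R^k$ centered at $0$;
\item the curve in (P5), with its convex hull $\cC$.
\end{itemize}
In both cases $0$ is interior to $\cC$, and the barycenter map $b:Bar_k(Y)\to\partial\cC$ is a homeomorphism.

A \emph{linking pair with constant $L$} consists of continuous maps
\[
f:\Sig^+\to Y,\qquad\gamma:Y\to\Sig^+\setminus\{p_1,\dots,p_\ell\}
\]
such that the induced self-map $(f\circ\gamma)_*$ of the sphere $Bar_k(Y)$ is not null-homotopic, and
\begin{equation}\label{lip}
|f(x)-f(y)|\le L\,\frac{d(x,y)}{\rho(x)}\qquad\text{for all }x,y\in\Sig^+ .
\end{equation}
To such a pair we associate the continuous map
\[
\Psi:X\to\cC,\qquad \Psi(u)=\int f\,d\nu_u,\qquad\text{where }\ \nu_u=\frac{\tK^+e^u}{\int\tK^+e^u}.
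\]

\begin{proposition}\label{Plow}
Let $J$ be a compact subinterval of $(0,\lambda_*)$. There are $\eta,C>0$, depending on the pair only through $L$, with the following property. If $\lambda\in J$, $\Psi(u)=0$, and $S\subset\Sig$ is a Borel set with $\nu_u(S)\ge1/(k+1)$, then
\[
I_\lambda(u)\ge\eta\log\frac1{|S|}-C .
\]
In particular, $I_\lambda\ge-C$ on $\Psi^{-1}(0)$.
\end{proposition}

\begin{proof}
Let $\delta=\operatorname{dist}(0,\partial\cC)$ and $R=\max_Y|y|$. By \eqref{lip}, we can choose $\theta$, depending only on $L$, so that $f$ oscillates by at most $\delta/2$ on each set $\Sig^+\cap5B_x$. Take the points given by Proposition~\ref{PMT}, and let $\beta$ be the $\nu_u$-measure of the complement of $\bigcup5B_{x_i}$.

Every convex combination of at most $k$ points of $Y$ has norm at least $\delta$. Therefore $\Psi(u)=0$ implies $(1-\beta)\delta/2\le\beta R$, so $\beta$ is bounded below. With $D=D(u)$, Proposition~\ref{PMT} now gives
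\[
\log\int\tK^+e^u\le\frac D{2\lambda_*}+C\sqrt D+C .
\]
On the other hand, the Cauchy--Schwarz inequality on $S$ and (P1) give
\[
\log\int\tK^+e^u\le\frac12\log|S|+\frac D{8\pi}+C .
\]
Average these two bounds with weights $1-t$ and $t$. Here $t>0$ is fixed so small that
\[
\max J\cdot\Big(\frac{1-t}{2\lambda_*}+\frac t{8\pi}\Big)<\frac12.
\]
The conclusion follows from $I_\lambda(u)\ge\frac12D-\lambda\log\int\tK^+e^u$. For the last assertion, take $S=\Sig$.
\end{proof}

To construct linking pairs we need two facts about the nodal set.

\begin{lemma}\label{Lgeo}
There is $c>0$ with the following properties.
\begin{enumerate}
\item If $x,y\in\Sig^+$ and $d(x,y)\le c\rho(x)$, then $x$ and $y$ lie in the same component of $\Sig^+$.
\item Every component of $\Sig\setminus\Sig^+$ contains a point $a$ such that $d(a,x)\ge c\rho(x)$ for all $x\in\Sig^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
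Let $\phi_t$ be the flow of $V$. It is bi-Lipschitz, and $\rho\circ\phi_t$ lies between $e^{-\kappa^2|t|}\rho$ and $e^{\kappa^2|t|}\rho$. In particular $U$ is invariant.

Put $q=K/A$ and $q_0=1/(4\kappa^2)$. By \eqref{o1} and \eqref{o2}, almost everywhere in $U$,
\[
\rho|\nabla q|\le2\kappa^2,\qquad V\cdot\nabla q\ge1-2\kappa^2|q|.
\]
Hence $q$ increases at rate at least $\frac12$ along the flow while $|q|<q_0$. This holds along almost every orbit by Fubini's theorem, and along every orbit by continuity. Moreover, there is $c_1>0$ such that $K$ has a strict sign on $B(z,c_1\rho(z))$ whenever $|q(z)|\ge q_0$. Let $T=2q_0$.

(1) The forward orbits of $x$ and $y$ stay in $\Sig^+$, and $q(\phi_Tx)\ge q_0$. If $c$ is small, then $\phi_Ty$ lies in the ball $B(\phi_Tx,c_1\rho(\phi_Tx))$, which is contained in $\Sig^+$.

(2) If the component contains a zero $a$ of $\rho$, then $\rho(x)\le\kappa\,d(a,x)$ for all $x$. Otherwise take any point $z$ of the component and let $a=\phi_{-T}z$. The backward orbit of $z$ stays in $\{K\le0\}$, hence in the component, and $q(a)\le-q_0$. For $x\in\Sig^+$ we then have
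\[
d(a,x)\ge c_1\rho(a)\ge c_1\big(\rho(x)-\kappa\,d(a,x)\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{Ppair}
Under the topological hypothesis of Theorem~\ref{T2}, a linking pair exists. Under that of Theorem~\ref{T3}, there are linking pairs with a common constant $L$, and sets $S_i$ with $|S_i|\to0$, such that for the $i$-th pair $\Psi(u)=0$ implies $\nu_u(S_i)\ge1/(k+1)$.
\end{proposition}

\begin{proof}
\emph{Components.} Let $\Omega_0,\dots,\Omega_k$ be distinct components of $\Sig^+$, and let $y_0,\dots,y_k$ be the vertices of the simplex. Set $f=y_i$ on $\Omega_i$ for $i\ge1$, and $f=y_0$ on the rest of $\Sig^+$. Choose $\gamma(y_i)\in\Omega_i$ away from the $p_j$. Then $f\circ\gamma$ is the identity. By Lemma~\ref{Lgeo}(1), inequality \eqref{lip} holds with $L$ independent of the choice of components.

Here $\Psi(u)=0$ forces $\nu_u(\Omega_1)=1/(k+1)$. If there are infinitely many components, we can take $\Omega_1$ of arbitrarily small area.

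\smallskip
\emph{Loops.} Call a point \emph{good} if it has the property in Lemma~\ref{Lgeo}(2). Suppose that $P$ is a set of at most two good points, and that $\zeta:\Sig\setminus P\to\mathbb S^1$ is smooth with
\begin{equation}\label{vortex}
|\nabla\zeta|\le C/d(\cdot,P).
\end{equation}
If $P$ is empty, this means that $\nabla\zeta$ is bounded. Suppose also that $\zeta$ has odd degree $n$ along a loop $\gamma$ in $\Sig^+\setminus\{p_1,\dots,p_\ell\}$. We claim that $f=(\zeta,\dots,\zeta^k)$ and $\gamma$ form a linking pair, where $Y$ is identified with $\mathbb S^1$.

For \eqref{lip}, integrate \eqref{vortex} along a geodesic when $d(x,y)\le c\rho(x)/2$, and use the boundedness of $f$ otherwise. Next, $(f\circ\gamma)_*$ is homotopic to the map induced by $z\mapsto z^n$. Under that map, a measure with $k$ distinct atoms has exactly $|n|^k$ preimages, and the map is a local homeomorphism at each of them. Its degree is therefore odd, which proves the claim.

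Assume now that a component of $\Sig^+$ is not simply connected. It contains a smooth simple loop $\gamma$ that avoids the $p_j$ and is not contractible in $\Sig^+$. There are three cases.
\begin{itemize}
\item If $\gamma$ does not separate $\Sig$, some smooth $\zeta:\Sig\to\mathbb S^1$ has degree one along it.
\item If $\gamma$ separates and one side lies in $\Sig^+$, that side is not a disc. It then contains a non-separating loop, and we are in the previous case.
\item Otherwise, by Lemma~\ref{Lgeo}(2), there are good points $a$, $a'$ on opposite sides of $\gamma$.
\end{itemize}
In the third case, take a smooth chart $z$ onto a disc $\{|z|<7\eps\}$ such that $|a|,|a'|\le\eps$. Put $\omega=(z-a)/(z-a')$, and note that $|\omega-1|\le\frac12$ for $|z|\ge5\eps$. Define
\[
\zeta=\begin{cases}\omega/|\omega|&\text{for }|z|\le5\eps,\\
\exp\big(i\chi(|z|/\eps)\operatorname{Arg}\omega\big)&\text{for }5\eps\le|z|\le6\eps,\\
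1&\text{elsewhere on }\Sig,\end{cases}
\]
where $\chi$ is a fixed cut-off equal to $1$ near $5$ and to $0$ near $6$. Then \eqref{vortex} holds with $P=\{a,a'\}$, and $\zeta$ has degree $\pm1$ along $\gamma$.

Finally, assume that $\Sig\setminus\Sig^+$ has infinitely many components. Choose good points $a_i$ in distinct components, converging to a point $x_0$. Build $\zeta_i$ as above from $a_i$ and $a_{i+1}$, in a fixed chart centered at $x_0$, with $\eps_i=\max\{|a_i|,|a_{i+1}|\}\to0$. The constant in \eqref{vortex} does not depend on $i$.

Since $a_i$ and $a_{i+1}$ lie in different components of the compact set $\Sig\setminus\Sig^+$, this set splits into two disjoint compact pieces that separate them. Hence there is a smooth open set containing $a_i$ but not $a_{i+1}$, whose boundary lies in $\Sig^+$ and avoids the $p_j$. The degrees of $\zeta_i$ along its boundary loops add up to $\pm1$, so one of them is odd.

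Let $S_i=\{|z|\le6\eps_i\}$. Since $\zeta_i=1$ outside $S_i$, the equation $\int\zeta_i\,d\nu_u=0$ gives $\nu_u(S_i)\ge\frac12$.
\end{proof}

\subsection{Test functions}

Given a linking pair, $\sigma\in Bar_k(Y)$ and $t\ge2$, define
\[
\varphi_{t,\sigma}(x)=\log\int_Y\frac{t^2}{\pi\tK(\gamma(y))\,\big(1+t^2d(x,\gamma(y))^2\big)^2}\,d\sigma(y).
\]
This function depends continuously on $\sigma$ in $H^1$.

\begin{lemma}\label{Ltest}
As $t\to\infty$, uniformly in $\sigma$,
\[
\int\tK e^{\varphi_{t,\sigma}}\to1,\qquad \Psi(\varphi_{t,\sigma})\to b\big((f\circ\gamma)_*\sigma\big),
\]
and $I_\lambda(\varphi_{t,\sigma})\le(16k\pi-2\lambda)\log t+C$ for bounded $\lambda>0$.
\end{lemma}

\begin{proof}
The function $\tK$ is continuous and positive near the compact set $\gamma(Y)$, and it is integrable on $\Sig$. So $\tK^+e^{\varphi_{t,\sigma}}\rightharpoonup\gamma_*\sigma$, the mass away from $\gamma(Y)$ tends to zero, and the first two assertions follow.

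Let $r(x)$ be the distance from $x$ to the support of $\gamma_*\sigma$. Then
\[
e^{\varphi_{t,\sigma}}\le Ct^{-2}r^{-4},\qquad|\nabla\varphi_{t,\sigma}|\le\min\{2t,4/r\}.
\]
Hence the mean of $\varphi_{t,\sigma}$ is at most $-2\log t+C$, and $D(\varphi_{t,\sigma})\le32k\pi\log t+C$.
\end{proof}

\section{Conclusion of the proofs of existence and multiplicity}\label{s5}

\begin{proof}[Proof of Theorems~\ref{T2} and~\ref{T3}]
By \eqref{range}, there is a compact interval $J\subset(8k\pi,\lambda_*)$ with $\lambda$ in its interior. Take a linking pair from Proposition~\ref{Ppair}. For $t$ large, let $h_0:\partial\cC\to X$ send $b(\sigma)$ to $\varphi_{t,\sigma}$ minus its mean. By Lemma~\ref{Ltest} and Proposition~\ref{Plow}, we can fix $t$ so that:
\begin{itemize}
\item $\Psi\circ h_0$ omits $0$ and is not null-homotopic as a map into $\cC\setminus\{0\}$;
\item $\max I_\mu\circ h_0<\inf_{\Psi^{-1}(0)}I_\mu-1$ for all $\mu\in J$.
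\end{itemize}

Let $\mathcal H$ be the set of continuous extensions $h:\cC\to X$ of $h_0$. It is not empty, because the condition $\int\tK e^u>0$ is preserved under convex combinations of $e^u$. Every $h\in\mathcal H$ meets $\Psi^{-1}(0)$. Put
\[
\Phi_\mu=\frac{I_\mu}\mu=\frac{D(u)}{2\mu}-\log\int\tK e^u,\qquad c(\mu)=\inf_{h\in\mathcal H}\max_{\cC}\Phi_\mu\circ h .
\]
The function $c$ is bounded and nonincreasing on $J$. Moreover $\mu\,c(\mu)\ge\inf_{\Psi^{-1}(0)}I_\mu$, so $c(\mu)>\max\Phi_\mu\circ h_0$.

We now use Struwe's monotonicity argument \cite{St}. Let $\mu$ be an interior point of $J$ at which $c$ is differentiable. For $\mu'\uparrow\mu$, choose $h_{\mu'}\in\mathcal H$ with
\[
\max\Phi_{\mu'}\circ h_{\mu'}\le c(\mu')+(\mu-\mu').
\]
Then $\max\Phi_\mu\circ h_{\mu'}\to c(\mu)$. Every $u$ in the image of $h_{\mu'}$ with $\Phi_\mu(u)\ge c(\mu)-(\mu-\mu')$ satisfies
\[
\frac12\Big(\frac1{\mu'}-\frac1\mu\Big)D(u)\le c(\mu')-c(\mu)+2(\mu-\mu').
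\]
So $D(u)\le R$, with $R$ independent of $\mu'$.

On a sublevel of $\Phi_\mu$, the integral $\int\tK e^u$ is bounded below by a positive constant. Hence the sublevels are closed in $H^1$, and the descending flow does not leave $X$. If $\|\Phi_\mu'\|$ were bounded away from zero on $\{D\le R+1,\ |\Phi_\mu-c(\mu)|\le\eps\}$ for some $\eps>0$, a cut-off descending flow would push $h_{\mu'}$ below the level $c(\mu)$ while fixing $h_0$. This is impossible, so there is a bounded Palais--Smale sequence at level $c(\mu)$. The map $u\mapsto e^u$ is compact from $H^1$ to every $L^p$ with $p<\infty$, so a subsequence converges. Its limit solves $(*)_\mu$ and has energy $\mu\,c(\mu)$.

This holds for almost every $\mu\in J$. Let $\mu\to\lambda$ along such values. The energies are bounded, so Theorem~\ref{T1} gives a solution $u$ of $(*)_\lambda$. This proves Theorem~\ref{T2}.

For Theorem~\ref{T3}, apply the same argument to the $i$-th pair of Proposition~\ref{Ppair}. By Proposition~\ref{Plow}, the resulting solution satisfies
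\[
I_\lambda(u_i)\ge\eta\log\frac1{|S_i|}-C,
\]
with $\eta$ and $C$ independent of $i$. Hence $I_\lambda(u_i)\to+\infty$.
\end{proof}

\section{Optimality of the range}\label{s6}

On the round sphere of area one we use the stereographic coordinate $z=re^{i\vartheta}$, so that the area form is $\pi^{-1}(1+r^2)^{-2}dz$. If $u$ solves \eqref{norm} with $m=0$, then $v=u-\frac\lambda{4\pi}\log(1+r^2)$ satisfies
\begin{equation}\label{plane}
-\Delta v=Qe^v\ \text{ in }\R^2,\qquad Q=\frac1\pi K\,(1+r^2)^{\frac\lambda{4\pi}-2},\qquad\int_{\R^2}Qe^v=\lambda .
\end{equation}
At infinity, $v=-\frac\lambda{2\pi}\log r+O(1)$ and $\nabla v=-\frac\lambda{2\pi}\frac z{r^2}+O(r^{-2})$.

\begin{proof}[Proof of Theorem~\ref{T4}(1)]
Let
\[
H=(2+\cos N\vartheta)\,e^{-r^2}-2(1+r^2)^{s/2},\qquad K=\pi\,r^s(1+r^2)^{-s}H .
\]
Then $\partial_rH<0$ for $r>0$, and $H\to\cos N\vartheta$ as $r\to0$. So $\Sig^+$ consists of $N$ petals whose closures meet at the origin. The function $K$ is smooth away from the origin, and it is negative at $z=\infty$.

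To see that $K$ has order $s$, take
\[
\rho=\frac r{\sqrt{1+r^2}},\qquad A=\rho^s,\qquad V=-C_0\big(r\partial_r+\sin(N\vartheta)\,\partial_\vartheta\big).
\]
Only the last inequality in \eqref{o2} needs checking. We have
\[
V\cdot\nabla K\ge C_0\,\pi r^s(1+r^2)^{-s}\big(-r\partial_rH+Ne^{-r^2}\sin^2N\vartheta\big)-CC_0|K| .
\]
Near $0$ we have $\sin^2N\vartheta+|H|\ge c$. On compact subsets of $\{0<r<\infty\}$ we have $-r\partial_rH\ge c$. Near $\infty$ we have $|K|\ge c$. So \eqref{o2} holds for suitable $C_0$ and $\kappa$.

Suppose that $(*)_{\lambda_s}$ has a solution. In \eqref{plane} we then have $Q=r^sH$ and $Qe^v=O(r^{-4})$. Multiplying by $z\cdot\nabla v$ and integrating over large discs gives
\[
\int_{\R^2}(z\cdot\nabla Q)e^v=\frac{\lambda_s^2}{4\pi}-2\lambda_s=s\int_{\R^2}Qe^v .
\]
Thus $\int r^{s+1}(\partial_rH)e^v=0$, which contradicts $\partial_rH<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}(2)]
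\emph{The profile.} On the round sphere consider
\[
K_*=\pi\,\frac{r^2-1}{r^2+1}\,(1+r^2)^{-\alpha},\qquad\alpha=\frac\lambda{4\pi}-3>1 .
\]
By Example~\ref{ex}(a) and (e), $K_*$ has order $2\alpha$. Its positivity set is the annulus $\{1<r<\infty\}$. Moreover
\[
4\pi(2+2\alpha)=2\lambda-16\pi>\lambda.
\]
So Theorem~\ref{T2} and \eqref{plane} provide a smooth function $v$ with
\[
-\Delta v=Qe^v,\qquad Q=|y|^2-1,\qquad\int_{\R^2}Qe^v=\lambda,
\]
and $v=-\frac\lambda{2\pi}\log|y|+O(1)$ at infinity. Rescaled elliptic estimates give $|\nabla^jv|\le C_j|y|^{-j}$ for $j\ge1$ and $|y|\geq1$.

\smallskip
\emph{The construction.} Choose an isothermal chart $\{|x|\le3\}$ on which $K=0$, centered at a point $p$, and write $g=e^\psi|dx|^2$. Let $\chi$ be a cut-off that equals $1$ on $\{|x|\le1\}$ and is supported in $\{|x|<2\}$. For small $\delta>0$ put $T=\log(1/\delta)$ and $M=\lambda T/4\pi$, and consider the measure with smooth density
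\[
\mu_\delta=\chi(x)\,\delta^{-2}Q(x/\delta)\,e^{v(x/\delta)}\,dx+e^{-M}Ke^{\lambda G(\cdot,p)}\,dV_g .
\]
Define
\[
\lambda_\delta=\mu_\delta(\Sig),\qquad w_\delta=\int G(\cdot,y)\,d\mu_\delta(y),\qquad u_\delta=w_\delta-M,\qquad K_\delta=e^{-u_\delta}\frac{d\mu_\delta}{dV_g}.
\]
By construction, $u_\delta$ solves \eqref{norm} with potential $K_\delta$ and parameter $\lambda_\delta$. Since $\lambda>16\pi$, we have $\lambda_\delta=\lambda+O(\delta^c)$ for some $c>0$, and $w_\delta\to\lambda G(\cdot,p)$ smoothly away from $p$.

The function $\xi_\delta=w_\delta-v(\cdot/\delta)-\frac\lambda{2\pi}T$ is bounded on $\{|x|=3\}$. Its Euclidean Laplacian is
\[
(1-\chi)\,\delta^{-2}Q(x/\delta)e^{v(x/\delta)}+\lambda_\delta e^\psi,
\]
which is bounded in every $C^j$. So $\xi_\delta$ is bounded in every $C^j(\{|x|\le2\})$. It follows that
\[
K_\delta=\delta^{\frac\lambda{4\pi}-4}\,\chi\,e^{-\psi-\xi_\delta}\,(|x|^2-\delta^2)+Ke^{\lambda G(\cdot,p)-w_\delta}\longrightarrow K\quad\text{in }C^\infty .
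\]
Finally, $|v||Q|e^v$ is integrable on $\R^2$, so
\[
D(u_\delta)=\int w_\delta\,d\mu_\delta=\frac{\lambda^2}{2\pi}T+O(1)\to\infty .
\]
By \eqref{norm}, the energy is $\frac12D(u_\delta)-\lambda_\delta M+O(1)=O(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDM} D. Bartolucci, F. De Marchis, A. Malchiodi, \emph{Supercritical conformal metrics on surfaces with conical singularities}, Int. Math. Res. Not. (2011), 5625--5643.

\bibitem{BMa} D. Bartolucci, A. Malchiodi, \emph{An improved geometric inequality via vanishing moments, with applications to singular Liouville equations}, Comm. Math. Phys. 322 (2013), 415--452.

\bibitem{BMo} D. Bartolucci, E. Montefusco, \emph{Blow-up analysis, existence and qualitative properties of solutions for the two-dimensional Emden--Fowler equation with singular potential}, Math. Methods Appl. Sci. 30 (2007), 2309--2327.

\bibitem{BT} D. Bartolucci, G. Tarantello, \emph{Liouville type equations with singular data and their applications to periodic multivortices for the electroweak theory}, Comm. Math. Phys. 229 (2002), 3--47.

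\bibitem{BGS} F. Borer, L. Galimberti, M. Struwe, \emph{``Large'' conformal metrics of prescribed Gauss curvature on surfaces of higher genus}, Comment. Math. Helv. 90 (2015), 407--428.

\bibitem{BrM} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{Ca} C. Carath\'eodory, \emph{\"Uber den Variabilit\"atsbereich der Fourier'schen Konstanten von positiven harmonischen Funktionen}, Rend. Circ. Mat. Palermo 32 (1911), 193--217.

\bibitem{ChLin} C.-C. Chen, C.-S. Lin, \emph{Mean field equation of Liouville type with singular data: topological degree}, Comm. Pure Appl. Math. 68 (2015), 887--947.

\bibitem{CL91} W. Chen, C. Li, \emph{Prescribing Gaussian curvatures on surfaces with conical singularities}, J. Geom. Anal. 1 (1991), 359--372.

\bibitem{CL97} W. Chen, C. Li, \emph{A priori estimates for prescribing scalar curvature equations}, Ann. of Math. 145 (1997), 547--564.

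\bibitem{CL03} W. Chen, C. Li, \emph{Moving planes, moving spheres, and a priori estimates}, J. Differential Equations 195 (2003), 1--13.

\bibitem{Ci} A. Cianchi, \emph{Moser--Trudinger trace inequalities}, Adv. Math. 217 (2008), 2005--2044.

\bibitem{DL} F. De Marchis, R. L\'opez-Soriano, \emph{Existence and non existence results for the singular Nirenberg problem}, Calc. Var. Partial Differential Equations 55 (2016); arXiv:1507.08090.

\bibitem{DLR} F. De Marchis, R. L\'opez-Soriano, D. Ruiz, \emph{Compactness, existence and multiplicity for the singular mean field problem with sign-changing potentials}, J. Math. Pures Appl. 115 (2018), 237--267; arXiv:1612.02080.

\bibitem{Dj} Z. Djadli, \emph{Existence result for the mean field problem on Riemann surfaces of all genuses}, Commun. Contemp. Math. 10 (2008), 205--220.

\bibitem{DM} Z. Djadli, A. Malchiodi, \emph{Existence of conformal metrics with constant $Q$-curvature}, Ann. of Math. 168 (2008), 813--858.

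\bibitem{FP} C. Fefferman, D. H. Phong, \emph{On positivity of pseudo-differential operators}, Proc. Nat. Acad. Sci. U.S.A. 75 (1978), 4673--4674.

\bibitem{Fo} L. Fontana, \emph{Sharp borderline Sobolev inequalities on compact Riemannian manifolds}, Comment. Math. Helv. 68 (1993), 415--454.

\bibitem{KW} J. Kazdan, F. Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of Math. 99 (1974), 14--47.

\bibitem{Li} Y. Y. Li, \emph{Harnack type inequality: the method of moving planes}, Comm. Math. Phys. 200 (1999), 421--444.

\bibitem{LS} Y. Y. Li, I. Shafrir, \emph{Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two}, Indiana Univ. Math. J. 43 (1994), 1255--1270.

\bibitem{MMM} A. Malchiodi, F. Malizia, L. Martinazzi, \emph{Quantization for Palais--Smale sequences of the Liouville functional on closed surfaces}, arXiv:2609.21851.

\bibitem{MR} A. Malchiodi, D. Ruiz, \emph{New improved Moser--Trudinger inequalities and singular Liouville equations on compact surfaces}, Geom. Funct. Anal. 21 (2011), 1196--1217.

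\bibitem{Mo} J. Moser, \emph{A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. 20 (1971), 1077--1092.

\bibitem{St} M. Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. 160 (1988), 19--64.

\bibitem{SZ} L. Sun, J. Zhu, \emph{Existence of Kazdan--Warner equation with sign-changing prescribed function}, arXiv:2012.12840.

\bibitem{Ta} G. Tarantello, \emph{Selfdual Gauge Field Vortices: An Analytical Approach}, Birkh\"auser, 2008.

\bibitem{Tr} M. Troyanov, \emph{Prescribing curvature on compact surfaces with conical singularities}, Trans. Amer. Math. Soc. 324 (1991), 793--821.

\bibitem{Wu} L. Wu, \emph{A complementary result on a singular mean field equation with a sign-changing potential function}, arXiv:2408.00036.

\end{thebibliography}

\end{document}
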